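\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defini}[teo]{Definition}

\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\lto}{\longrightarrow}
\def\Fc{\mathfrak{c}}
\def\Fg{\mathfrak{g}}
\def\Fh{\mathfrak{h}}
\def\Fk{\mathfrak{k}}
\def\Fl{\mathfrak{l}}
\def\Fm{\mathfrak{m}}
\def\Fn{\mathfrak{n}}
\def\Fp{\mathfrak{p}}
\def\Fq{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\an}[1]{\langle #1\rangle}

\title{A short proof of the hyperbolic Ax-Lindemann theorem in the cocompact case.}
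\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ax-Lindemann theorem of Ullmo and Yafaev for compact
Shimura varieties. It rests on cell decomposition and the maximum principle, and uses
no point counting, no differential algebra and no monodromy theorem.
\end{abstract}

\maketitle

\section{Introduction.}

The method of Pila and Zannier \cite{PZ}, applied by Pila \cite{Pil} to the Andr\'e-Oort
conjecture, requires a description of the algebraic sets which a uniformising map sends into
a given algebraic variety. For the exponential map this description is a theorem of Ax \cite{Ax}.
For compact Shimura varieties it was obtained by Ullmo and Yafaev \cite{UY}.
The purpose of this paper is to give a simpler proof of their theorem.

We begin with the statement. Fix a Shimura datum $(G,X)$, a component $X^+$ of $X$ and a
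compact open subgroup $K\subset G(\AAA_f)$. Write $\Gamma$ for the stabiliser of $X^+$ in
$G(\QQ)\cap K$ and
$$
\pi\colon X^+\lto S:=\Gamma\backslash X^+
$$
for the quotient map. We regard $X^+$ as a bounded domain in $\CC^N$, following Harish-Chandra.
An \emph{irreducible algebraic subvariety} of $X^+$ is an irreducible analytic component of
$\wh{Y}\cap X^+$, where $\wh{Y}\subset\CC^N$ is a closed algebraic subvariety.
Weakly special subvarieties are defined in section \ref{s.ws}.

\begin{teo}[Ullmo-Yafaev]\label{main}
Suppose that $S$ is compact and let $V\subset S$ be a closed algebraic subvariety.
The maximal irreducible algebraic subvarieties of $\pi^{-1}V$ are exactly the irreducible
components of the sets $\pi^{-1}S'$, where $S'$ is maximal among the weakly special
subvarieties of $S$ contained in $V$.
\end{teo}

The compact case of the main result of \cite{UY1} follows. It is not used in the proof.

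\begin{cor}\label{char}
Suppose that $S$ is compact. An irreducible subvariety $V\subset S$ is weakly special if and only if
$\pi^{-1}V$ has an algebraic irreducible component.
\end{cor}

Two methods of proof were available. The first is that of \cite{UY}. It was extended to
non-compact varieties in \cite{PT2} and \cite{KUY}, and to the Ax-Schanuel theorem in \cite{MPT}.
A volume estimate near the boundary of $X^+$ and a comparison with heights allow one to apply the
Pila-Wilkie theorem \cite{PW}, which produces a stabiliser of positive dimension.
In \cite{UY} one then concludes by an induction with Hecke correspondences, based on the monodromy
theorem of Deligne and Andr\'e \cite{An}. The second method is due to Bl\'azquez-Sanz, Casale, Freitag
and Nagloo \cite{BCFN}, who prove an Ax-Schanuel theorem for algebraic flat principal connections.
To reach theorem \ref{main} from there, one shows that the connection attached to $\pi$ is algebraic,
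identifies differential Galois groups with algebraic monodromy groups, and again applies the
theorem of Deligne and Andr\'e. For quotients of the ball there are also proofs by Mok \cite{Mok},
by rescaling, and by Labourie and Mozes \cite{LM}, by Ratner's theorem.

None of these tools is used below. Our proof has two steps.
For a real algebraic group $M$ we write $M^+$ for $M(\RR)^+$. We may assume that $G$ is adjoint.
The first step (theorem \ref{t.stab}) is the following.

\begin{teo}\label{introA}
Suppose that $S$ is compact and let $Y\subset\pi^{-1}V$ be an irreducible algebraic subvariety.
There are a closed connected subgroup $H\subset G^+$ and a compact set $\Omega\subset X^+$ such that
$$
HY\subset\pi^{-1}V\quad\mbox{and}\quad Y\subset(\Gamma\cap H)\,\Omega .
$$
\end{teo}

The translates of $Y$ which lie in $\pi^{-1}V$ and meet a fundamental set form a family which is
definable in $\RR_{an}$. In \cite{UY}, point counting serves to find a semi-algebraic family inside it,
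because $Y$ is maximal only among algebraic sets. We enlarge $Y$ instead to a set which is maximal,
in a suitable sense, among \emph{definable} sets. Maximality then applies to the definable family
itself, and nothing has to be counted.

Let $L$ be the Zariski closure of $\Gamma\cap H$ and let $M$ be the derived group of its neutral
component. One has $M^+\subset H$, so that $M^+$ preserves $Y$ when $Y$ is maximal.
The second step (theorem \ref{t.geom}) is to show that $Y$ is then a single, totally geodesic,
orbit of $M^+$. This is one application of the maximum principle. As $M$ is defined over $\QQ$,
such an orbit is weakly special.

Section \ref{s.geom} contains the second step, which is pure geometry. Sections \ref{s.omin}
and \ref{s.setup} collect definitions and standard lemmas. The first step is carried out in section
\ref{s.stab}, and the two are combined in section \ref{s.end}. The compactness of $\Omega$ is essential
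to the second step, and we make no claim about the more general theorems of \cite{KUY}, \cite{MPT}
and \cite{BCFN}.

\subsection{Attributions.}

The closest earlier work is the note \cite{PS} of Peterzil and Starchenko, who removed point counting
from the proof for semi-abelian varieties. Theorem \ref{introA} is the analogue of the key proposition
in their section 3, and our set $\Sigma$ is modelled on theirs and on that of \cite{UY}. Their argument
depends on the uniformising map being a homomorphism, so that translations act on the quotient.
The maximal definable enlargement replaces this property. As far as we know, this device and
theorem \ref{t.geom} are new.

Chan and Mok \cite{CM} proved corollary \ref{char} without monodromy, for arbitrary torsion-free
cocompact lattices. They too use the maximum principle and compare a subvariety with the orbits of its
stabiliser, together with K\"ahler-Einstein metrics and Nadel's semisimplicity theorem.
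The function in lemma \ref{l.norm} is that of Kempf and Ness \cite{KN}, and the slicing in proposition
\ref{p.max} is the usual argument for $q$-convex functions \cite{AG}. Lemma \ref{l.sweep} is a variant of
\cite[lemma 4.1]{PT1}, lemma \ref{l.ws} is an easy case of Moonen's characterisation of weakly special
subvarieties \cite[section 4]{Moo}, and lemma \ref{l.der} is Chevalley's argument
(see \cite[7.9]{Bo}). We include proofs of all three.

\section{Analytic subsets of hermitian symmetric domains.}\label{s.geom}

This section is devoted to theorem \ref{t.geom}. Here we write $X$ for $X^+$ and we suppose that
$G$ is adjoint. Throughout the paper, an \emph{analytic subset} is a closed complex analytic subset.
We refer to \cite{Ch} for basic facts on analytic sets and to \cite{He} for symmetric spaces.

\subsection{Levi forms, Bergman metric.}

Let $\Fg$ be the Lie algebra of $G^+$. Each $x\in X$ defines a Cartan decomposition
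$\Fg=\Fk_x\oplus\Fp_x$. The Killing form $\beta$ is negative definite on $\Fk_x$ and positive definite
on $\Fp_x$. We identify $\Fp_x$ with $T_xX=\CC^N$. Its complex structure $J$ is the restriction of
$\ad(z_x)$ for a unique element $z_x$ of the centre of $\Fk_x$, and $z_{gx}=\Ad(g)z_x$.
Fix a base point $x_0\in X$.

The Levi form of a smooth function $u\colon X\to\RR$ at $x$ is the hermitian form
$$
\cL_xu(\xi)=4\sum_{j,k}\frac{\partial^2u}{\partial x_j\partial\ol{x}_k}(x)\,\xi_j\ol{\xi}_k .
$$
If $f$ is a holomorphic map from a disc to $X$, the Laplacian of $u\circ f$ at $t$ is
$\cL_{f(t)}u(f'(t))$.

Let $K_X$ be the Bergman kernel and put $\psi(x)=\log K_X(x,x)$. Up to a constant factor, $\cL\psi$
is the Bergman metric. It is positive definite and $G^+$-invariant. This metric is K\"ahler and its
geodesics through $x$ are the curves $e^{t\xi}x$ with $\xi\in\Fp_x$. Hence
\begin{equation}\label{e.levi}
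\cL_xu(\xi)=\frac{d^2}{dt^2}\Big|_{t=0}\Big(u(e^{t\xi}x)+u(e^{tJ\xi}x)\Big).
\end{equation}

It is well known that $\psi(x)\to+\infty$ as $x\to\partial X$. Indeed, let $D$ be a small Euclidean ball
centred at $x_0$. The transformation law of $K_X$ and the mean value inequality give
$$
e^{\psi(x_0)-\psi(gx_0)}=|\det g'(x_0)|^2\le \vol(gD)/\vol(D).
$$
As $gx_0\to\partial X$, the set $gD$ leaves every compact subset of the bounded domain $X$, so its
Euclidean volume tends to $0$.

\begin{prop}\label{p.max}
Let $\Lambda$ be a subgroup of $G^+$, let $\Omega\subset X$ be compact and let $\varphi$ be a smooth
$\Lambda$-invariant function on $X$ with $\cL\varphi\ge0$. Suppose that $\Lambda\Omega$ contains an
irreducible analytic subset $Y$ of $X$ of dimension $d\ge1$. Then, for some $x\in\Omega$, the kernel of
$\cL_x\varphi$ has complex dimension at least $d$.
\end{prop}

\begin{proof}
Suppose not. The $d$-th smallest eigenvalue of $\cL\varphi$ with respect to $\cL\psi$ is a continuous
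$\Lambda$-invariant function, and it is positive on $\Omega$. It is therefore greater than some
$\epsilon>0$ on $Y$. Put $u=\varphi-\epsilon\psi$. As $\varphi$ is bounded on $Y$ and $Y$ is closed in $X$,
the restriction of $u$ to $Y$ attains its maximum at some point $y$.

By the choice of $\epsilon$, the form $\cL u$ is positive definite on a complex subspace $P\subset\CC^N$ of
codimension $d-1$, at $y$ and hence near $y$. The set $Y\cap(y+P)$ has dimension at least $1$ at $y$.
So there is a non-constant holomorphic map $f$ from a small disc to $Y\cap(y+P)$ with $f(0)=y$.
The Laplacian of $u\circ f$ is non-negative, and positive wherever $f'\neq0$. Thus $u\circ f$ is a
non-constant subharmonic function with a maximum at $0$, which is impossible.
\end{proof}

\subsection{The norm of a vector.}\label{s.norm}

Let $v$ be a vector in a finite-dimensional real algebraic representation $E$ of $G_\RR$. Put
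$$
\Fl=\{\xi\in\Fg:\ \xi v=0\},\qquad \Fm=[\Fl,\Fl],
$$
and, for $x\in X$,
$$
\Fn_x=\{\xi\in\Fp_x:\ \xi\in\Fl\mbox{ and }J\xi\in\Fl\}.
$$

Choose a scalar product on $E$ which is invariant under the stabiliser of $x_0$ in $G^+$ and for which
$\Fp_{x_0}$ acts by symmetric operators. For instance, take the real part of a positive hermitian form on
$E_\CC$ invariant under the compact group with Lie algebra $\Fk_{x_0}\oplus i\Fp_{x_0}$.
Define a smooth function on $X$ by
$$
\varphi(gx_0)=\|g^{-1}v\|^2\qquad(g\in G^+).
$$
It is invariant under all elements of $G^+$ which send $v$ to $\pm v$.

\begin{lem}\label{l.norm}
Let $x\in X$.

(a) The form $\cL_x\varphi$ is non-negative and its kernel is $\Fn_x$.

(b) We have $\Fn_x\subset\Fm$.
\end{lem}

\begin{proof}
(a) Let $x=gx_0$ and $\xi\in\Fp_x$. The operator $\eta=\Ad(g^{-1})\xi$ is symmetric, so the second
derivative at $0$ of $\varphi(e^{t\xi}x)=\|e^{-t\eta}g^{-1}v\|^2$ is $4\|\eta g^{-1}v\|^2$.
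By (\ref{e.levi}),
$$
\cL_x\varphi(\xi)=4\|g^{-1}\xi v\|^2+4\|g^{-1}(J\xi)v\|^2 .
$$

(b) Let $\Fc=\Fl\cap\Fk_x$. Its action on $\Fp_x$ commutes with $J$, so $[\Fc,\Fn_x]\subset\Fn_x$.
Let $\xi\in\Fn_x$ be $\beta$-orthogonal to $[\Fc,\Fn_x]$ and put $\kappa=[\xi,J\xi]\in\Fc$. Then
$\beta(\kappa,\kappa)=\beta(\xi,[J\xi,\kappa])=0$, so $\kappa=0$. It follows that
$$
\beta(J\xi,J\xi)=\beta([z_x,\xi],J\xi)=\beta(z_x,\kappa)=0,
$$
so $\xi=0$. Hence $\Fn_x=[\Fc,\Fn_x]\subset\Fm$.
\end{proof}

Let $M^+$ be the connected Lie subgroup of $G^+$ with Lie algebra $\Fm$.

\begin{teo}\label{t.geom}
Let $Y$ be an irreducible analytic subset of $X$ which is stable under $M^+$. Suppose that
$Y\subset\Lambda\Omega$, where $\Omega\subset X$ is compact and $\Lambda$ is a subgroup of $G^+$ with
$\Lambda v\subset\{\pm v\}$. Then $Y$ is smooth, it is an orbit of $M^+$, and for every $y\in Y$ the
subspace $T_yY$ of $\Fp_y$ is contained in $\Fm$.
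\end{teo}

\begin{proof}
We may assume that $d=\dim Y\ge1$. By proposition \ref{p.max} and lemma \ref{l.norm}, there is
$x\in X$ such that the subspace $\Fn_x$ of $\Fm$ has real dimension at least $2d$. The Killing form is
positive definite on $\Fn_x$, so $\Fn_x\cap\Fk_y=0$ for every $y\in X$. Therefore all orbits of $M^+$ in $X$
have real dimension at least $2d$.

The singular locus of $Y$ is stable under $M^+$ and has real dimension less than $2d$, so it is empty.
The orbits of $M^+$ in the connected manifold $Y$ are open, so there is only one.
As $M^+$ fixes $v$, the function $\varphi$ is constant on $Y$. Hence $\cL_y\varphi$ vanishes on $T_yY$, and
$T_yY\subset\Fn_y\subset\Fm$.
\end{proof}

\section{o-minimality.}\label{s.omin}

The word \emph{definable} will refer to the structure $\RR_{an}$, whose definable sets are the globally
subanalytic sets. Semi-algebraic sets are definable. So is the zero set, in a Euclidean ball, of a function
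which is real analytic near the closed ball. Definable sets are stable under Boolean operations, products and
projections, so a set described by a first order formula in terms of definable sets is definable.

Beyond this we need only the following consequence of analytic cell decomposition, which is also a form of
the classical stratification theorem for subanalytic sets. A reference for this whole section is \cite{DM}.

\begin{teo}\label{t.cell}
A definable subset of $\RR^n$ is a finite union of definable connected real analytic submanifolds of $\RR^n$.
\end{teo}

\section{The setup.}\label{s.setup}

\subsection{Weakly special subvarieties.}\label{s.ws}

\begin{defini}
A subset of $X^+$ is weakly special if it is an orbit $R^+x$, where $(Q,X_Q)$ is a Shimura subdatum of $(G,X)$,
$R$ is a connected normal $\QQ$-subgroup of $Q$ and $x\in X_Q\cap X^+$. The weakly special subvarieties of $S$
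are the images of these sets under $\pi$.
\end{defini}

This is the usual notion (see \cite[section 2]{UY1}). Indeed, the image of $R$ in $Q^{\ad}$ is a direct factor,
every direct factor arises in this way, and $R^+x$ is a fibre $X_1^+\times\{x_2\}$ in the corresponding
decomposition of a component of $X_Q$. Weakly special subsets are closed connected complex submanifolds of $X^+$,
and they are permuted by $\Gamma$.

The data $(G,X)$ and $(G^{\ad},X^{\ad})$ define the same weakly special subsets of $X^+$: take the images of $Q$
and $R$, or the neutral components of their preimages. The image of $\Gamma$ in $G^{\ad}$ is arithmetic
\cite[theorem 4.1]{PR}. \emph{From now on we assume that $G$ is adjoint and that $\Gamma\subset G(\QQ)\cap G^+$
is an arithmetic group with $\Gamma\backslash X^+$ compact.} A point $x\in X^+$ is a morphism
$\SSS\to G_\RR$, and $x(\CC^*)=\exp(\RR z_x)$.

\begin{lem}\label{l.ws}
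Let $M$ be a connected $\QQ$-subgroup of $G$ and $\Fm$ the Lie algebra of $M^+$. Let $Y$ be an orbit of $M^+$
which is a complex submanifold of $X^+$, and suppose that $T_yY\subset\Fm\cap\Fp_y$ for all $y\in Y$.
Then $Y$ is weakly special.
\end{lem}

\begin{proof}
Let $y\in Y$. The projection of $\Fm$ to $\Fp_y$ along $\Fk_y$ is $T_yY$, so
$$
[z_y,\Fm]=J\,T_yY=T_yY\subset\Fm .
$$
Hence $y(\SSS)$ normalises $M$. Let $Q$ be the smallest $\QQ$-subgroup of $G$ through which all the points of $Y$
factor. It is connected and it normalises $M$. The Lie algebra $\Fq$ of $Q^+$ contains $z_{my}=\Ad(m)z_y$ for all
$m\in M^+$, so it contains $[\Fm,z_y]=T_yY$. The neutral component $R$ of $M\cap Q$ is normal in $Q$. As
$T_yY\subset\Fm\cap\Fq$ for all $y\in Y$, the orbits of $R^+$ in $Y$ are open. Thus $Y=R^+y$.

It remains to check that $(Q,Q(\RR)y)$ is a Shimura datum. The group $Q_\RR$ is stable under conjugation by $y(i)$,
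which is a Cartan involution of $G_\RR$. So $Q$ is reductive, and Deligne's first two axioms are inherited from $G$.
If $y$ had trivial projection to a simple $\QQ$-factor of $Q^{\ad}$, so would all points of $Y\subset Q(\RR)y$,
and $Q$ would not be minimal. This is the third axiom.
\end{proof}

\subsection{Analytic closures and algebraic subsets.}\label{s.alg}

Any intersection of analytic subsets is analytic. Hence every $A\subset X^+$ lies in a smallest analytic subset
$\an{A}$ of $X^+$. Clearly $\an{gA}=g\an{A}$ for $g\in G^+$.

\begin{lem}\label{l.id}
Let $f\colon B\to X^+$ be a real analytic map, where $B$ is a connected real analytic manifold.

(a) If $Z\subset X^+$ is analytic and $f^{-1}Z$ has an interior point, then $f(B)\subset Z$.

(b) The set $\an{f(B)}$ is irreducible.
\end{lem}

\begin{proof}
By the identity theorem, applied to local equations of $Z$, the interior of $f^{-1}Z$ is closed. This gives (a).
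If $\an{f(B)}$ is the union of two analytic subsets, one of their preimages has an interior point, and (b) follows
from (a).
\end{proof}

The space $\CC^N$ is a Zariski open subset of the compact dual $X^\vee$, and the action of $G^+$ on $X^+$ is the
restriction of the algebraic action of $G(\CC)$ on $X^\vee$. In particular $X^+$ and the action of $G^+$ are
semi-algebraic.

Let $Y$ be an irreducible algebraic subvariety of $X^+$. It is a component of $\wh{Y}\cap X^+$ for some irreducible
variety $\wh{Y}\subset\CC^N$, whose smooth locus we denote by $\wh{Y}^{sm}$. So $Y$ is the closure in $X^+$ of a
connected component $Y_0$ of $\wh{Y}^{sm}\cap X^+$. The set $Y_0$ is a semi-algebraic connected complex manifold.

\begin{lem}\label{l.sweep}
Let $Y$ be an irreducible algebraic subvariety of $X^+$ and $M$ a connected algebraic subgroup of $G_\RR$.
Then $Y'=\an{M^+Y}$ is an irreducible algebraic subvariety of $X^+$. In particular, weakly special subsets are
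irreducible algebraic subvarieties.
\end{lem}

\begin{proof}
We have $Y'=\an{M^+Y_0}$, which is irreducible by lemma \ref{l.id}. Let $\wh{Y}'$ be the Zariski closure of the image of
the action map
$$
\mu\colon M(\CC)\times\wh{Y}^{sm}\lto X^\vee .
$$
Then $Y'\subset\wh{Y}'$, and it suffices to show that $\dim Y'\ge\dim\wh{Y}'$. Let $y\in Y_0$. Local equations of $Y'$
at $y$, composed with $\mu$, are holomorphic near $(1,y)$ and vanish on $M^+\times Y_0$. As $M^+$ is a real form of
$M(\CC)$, they vanish on a neighbourhood $U$ of $(1,y)$. So $\mu(U)\subset Y'$. The source of $\mu$ is irreducible, so
$\mu$ has rank $\dim\wh{Y}'$ on a dense open set. This set meets $U$, and the inequality follows.
For the last assertion, take $Y$ to be a point.
\end{proof}

\section{Stabilisers of maximal definable subsets.}\label{s.stab}

We now prove theorem \ref{introA}, in the following form.

\begin{teo}\label{t.stab}
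Let $Z$ be a $\Gamma$-invariant analytic subset of $X^+$ and $Y\subset Z$ an irreducible algebraic subvariety.
There are a closed connected subgroup $H\subset G^+$ and a compact set $\Omega\subset X^+$ such that
$HY\subset Z$ and $Y\subset(\Gamma\cap H)\,\Omega$.
\end{teo}

\begin{proof}
Call a set $A$ \emph{admissible} if $Y_0\subset A\subset Z$, if $A$ is definable, and if $A$ is the image of a connected
real analytic manifold under a real analytic map. The set $Y_0$ is admissible. Choose an admissible $A$ for which
$W=\an{A}$ has the largest possible dimension. Then $W$ is irreducible and $Y\subset W\subset Z$. Let $H$ be the neutral
component of the stabiliser of $W$ in $G^+$. It is a closed subgroup, and $HY\subset W\subset Z$.

Every point of $X^+$ is the centre of an open Euclidean ball with closure in $X^+$, such that $Z$ is given by finitely
many holomorphic equations near the closed ball. As $\Gamma$ is cocompact, some finite union $\cF$ of such balls
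satisfies $\Gamma\cF=X^+$. The set $Z\cap\cF$ is definable, and hence so is
$$
\Sigma=\{g\in G^+:\ \emptyset\neq gA\cap\cF\subset Z\cap\cF\}.
$$
By lemma \ref{l.id} (a), $gA\subset Z$ for all $g\in\Sigma$. By theorem \ref{t.cell}, $\Sigma$ is a finite union of
definable connected real analytic manifolds. Let $C_1,\dots,C_r$ be those which meet $\Gamma$, and choose
$\gamma_i\in C_i\cap\Gamma$. We claim that
\begin{equation}\label{e.coset}
\gamma_i^{-1}C_i\subset H .
\end{equation}

Consider $A_i=\gamma_i^{-1}C_iA$. It is definable, it contains $A$, and it lies in $\gamma_i^{-1}Z=Z$. If $A$ is an
analytic image of the connected manifold $B$, then $A_i$ is an analytic image of $C_i\times B$. So $A_i$ is admissible.
The irreducible set $\an{A_i}$ contains $W$, and is therefore equal to $W$ by the choice of $A$. For
$g\in\gamma_i^{-1}C_i$ we get $gW=\an{gA}\subset W$, and so $gW=W$ by dimension. As $\gamma_i^{-1}C_i$ is connected and
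contains $1$, this proves (\ref{e.coset}).

Let $a\in A$ and choose $\gamma\in\Gamma$ with $\gamma a\in\cF$. As $\gamma A\subset Z$, we have $\gamma\in\Sigma$, so
$\gamma\in C_i$ for some $i$. By (\ref{e.coset}), $\lambda=\gamma_i^{-1}\gamma$ lies in $\Gamma\cap H$, and
$a\in\lambda^{-1}\gamma_i^{-1}\cF$. Hence
$$
Y_0\subset A\subset(\Gamma\cap H)\,\Omega,\qquad\mbox{where }\ \Omega=\bigcup_{i=1}^r\gamma_i^{-1}\ol{\cF}.
$$
The set $(\Gamma\cap H)\,\Omega$ is closed in $X^+$ because $\Gamma$ acts properly. It therefore contains $Y$.
\end{proof}

\section{End of the proof of theorem \ref{main}.}\label{s.end}

Put $Z=\pi^{-1}V$ and let $Y$ be a maximal irreducible algebraic subvariety of $Z$. Take $H$ and $\Omega$ as in theorem
\ref{t.stab}. Let $\Lambda=\Gamma\cap H$ and let $L$ be the Zariski closure of $\Lambda$ in $G$. It is defined over $\QQ$.
Write $\Fh$ and $\Fl$ for the Lie algebras of $H$ and $L^+$. The derived group $M$ of the neutral component of $L$ is a
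connected $\QQ$-group, and the Lie algebra of $M^+$ is $\Fm=[\Fl,\Fl]$.

\begin{lem}\label{l.der}
The group $M^+$ is contained in $H$ and stabilises $Y$.
\end{lem}

\begin{proof}
The subspace $\Fh$ is stable under $\Lambda$, hence under $L$. So $L$ acts on $\Fg/\Fh$ and $[\Fh,\Fl]\subset\Fh$. This
inclusion says that the image of $\Fl$ in $\Fg/\Fh$ is killed by $\Fh$. The image is therefore fixed pointwise by the
connected group $H$, hence by $\Lambda$, hence by $L$. Differentiating, we find $[\Fl,\Fl]\subset\Fh$, that is
$M^+\subset H$.

It follows that $Y\subset\an{M^+Y}\subset Z$. By lemma \ref{l.sweep} and the maximality of $Y$, we have
$\an{M^+Y}=Y$.
\end{proof}

By Chevalley's theorem \cite[5.1]{Bo}, the $\QQ$-subgroup $L$ is the stabiliser of a line $\QQ v$ in some representation of
$G$ defined over $\QQ$. The arithmetic group $\Gamma$ preserves a lattice in this representation \cite[section 4.1]{PR}.
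So $\Lambda$ preserves a lattice in $\QQ v$, and $\Lambda v\subset\{\pm v\}$. By Zariski density the same holds for $L$.
The stabiliser of $v$ is thus a subgroup of index at most $2$ in $L$, and
$$
\Fl=\{\xi\in\Fg:\ \xi v=0\},
$$
as in section \ref{s.norm}. Since $M^+Y=Y$ and $Y\subset\Lambda\Omega$, theorem \ref{t.geom} applies. It shows that $Y$ is a
complex submanifold and an orbit of $M^+$, with $T_yY\subset\Fm$ for all $y\in Y$. By lemma \ref{l.ws}, $Y$ is weakly special.

The rest is formal. Weakly special subsets are algebraic by lemma \ref{l.sweep}, and every irreducible algebraic subvariety
of $Z$ lies in a maximal one. Hence the maximal irreducible algebraic subvarieties of $Z$ are exactly the maximal weakly
special subsets of $Z$. Let $Y'$ be weakly special. By Baire's theorem, an irreducible analytic subset contained in
$\pi^{-1}\pi(Y')=\Gamma Y'$ lies in a single translate $\gamma Y'$. Consequently the irreducible components of
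$\pi^{-1}\pi(Y')$ are the sets $\gamma Y'$, and $Y'$ is maximal among the weakly special subsets of $Z$ if and only if
$\pi(Y')$ is maximal among the weakly special subvarieties of $V$. This proves theorem \ref{main}. \qed

\medskip

To deduce corollary \ref{char}, note that an algebraic irreducible component $Y$ of $\pi^{-1}V$ is maximal. So $\pi(Y)$ is a
weakly special subvariety of $V$. It has the same dimension as $V$ and is therefore equal to $V$. The converse follows from
lemma \ref{l.sweep}.

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part.}
Compositio Math. 82 (1992), 1--24.

\bibitem{AG} A. Andreotti, H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes.}
Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures.} Ann. of Math. 93 (1971), 252--268.

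\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, \emph{A differential approach to Ax-Schanuel, I.}
arXiv:2102.03384.

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups.} Second edition, Graduate Texts in Math. 126, Springer, 1991.

\bibitem{CM} S. T. Chan, N. Mok, \emph{Asymptotic total geodesy of local holomorphic curves exiting a bounded symmetric
domain and applications to a uniformization problem for algebraic subsets.} arXiv:1807.07409.

\bibitem{Ch} E. M. Chirka, \emph{Complex analytic sets.} Kluwer, 1989.

\bibitem{DM} L. van den Dries, C. Miller, \emph{Geometric categories and o-minimal structures.}
Duke Math. J. 84 (1996), 497--540.

\bibitem{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces.} Academic Press, 1978.

\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces.}
Lecture Notes in Math. 732, Springer, 1979, 233--243.

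\bibitem{KUY} B. Klingler, E. Ullmo, A. Yafaev, \emph{The hyperbolic Ax-Lindemann-Weierstra{\ss} conjecture.}
Publ. Math. IH\'ES 123 (2016), 333--360.

\bibitem{LM} F. Labourie, S. Mozes, \emph{The topological Ax-Lindemann theorem for the complex hyperbolic space.}
arXiv:2609.06440.

\bibitem{Mok} N. Mok, \emph{Zariski closures of images of algebraic subsets under the uniformization map on finite-volume
quotients of the complex unit ball.} Compositio Math. 155 (2019), 2129--2149.

\bibitem{MPT} N. Mok, J. Pila, J. Tsimerman, \emph{Ax-Schanuel for Shimura varieties.} Ann. of Math. 189 (2019), 945--978.

\bibitem{Moo} B. Moonen, \emph{Linearity properties of Shimura varieties, I.} J. Algebraic Geom. 7 (1998), 539--567.

\bibitem{PS} Y. Peterzil, S. Starchenko, \emph{A note on o-minimal flows and the Ax-Lindemann-Weierstrass theorem for abelian
varieties over $\CC$.} arXiv:1611.04673.

\bibitem{Pil} J. Pila, \emph{O-minimality and the Andr\'e-Oort conjecture for $\CC^n$.} Ann. of Math. 173 (2011), 1779--1840.

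\bibitem{PT1} J. Pila, J. Tsimerman, \emph{The Andr\'e-Oort conjecture for the moduli space of abelian surfaces.}
Compositio Math. 149 (2013), 204--216.

\bibitem{PT2} J. Pila, J. Tsimerman, \emph{Ax-Lindemann for $\mathcal{A}_g$.} Ann. of Math. 179 (2014), 659--681.

\bibitem{PW} J. Pila, A. Wilkie, \emph{The rational points of a definable set.} Duke Math. J. 133 (2006), 591--616.

\bibitem{PZ} J. Pila, U. Zannier, \emph{Rational points in periodic analytic sets and the Manin-Mumford conjecture.}
Rend. Lincei Mat. Appl. 19 (2008), 149--162.

\bibitem{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory.} Academic Press, 1994.

\bibitem{UY1} E. Ullmo, A. Yafaev, \emph{A characterisation of special subvarieties.} Mathematika 57 (2011), 263--273.

\bibitem{UY} E. Ullmo, A. Yafaev, \emph{Hyperbolic Ax-Lindemann theorem in the cocompact case.}
Duke Math. J. 163 (2014), 433--463.

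\end{thebibliography}

\end{document}
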